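\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\bn}{\beta^\natural}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\wexp}{w_{\exp}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
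\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}

\title{Optimal Error Bounds for the Generalized Lasso\\ with Sub-Exponential Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case estimation error of the generalized Lasso for sub-exponential data. In the error bound of Genzel and Kipp, Talagrand's $\gamma_1$-functional of the hypothesis set enters as $\gamma_1/\sqrt n$. We show that the correct term is $(\gamma_1/n)\log(n/\gamma_1)$. This is a special case of a bound that holds at all confidence levels, for $\alpha$-sub-exponential inputs with $0<\alpha\le1$, and for noise that has more than two moments and may depend arbitrarily on the input. For inputs with sub-exponential coordinates that are independent given the noise, we prove matching upper and lower bounds for every convex cone and every noise distribution. We also show that the worst-case sample complexity of every convex cone is of the order of its squared Gaussian width plus its exponential width. For a general convex hypothesis set, the error bound is attained on a convex subset, but not always on the set itself.

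\medskip\noindent\textbf{MSC classes.} 60D05, 62F30, 62F35, 90C25.
\end{abstract}

\section{Introduction}

Suppose that we observe independent copies $(x_1,y_1),\dots,(x_n,y_n)$ of a random pair $(x,y)\in\R^p\times\R$ and wish to estimate a target vector $\bn$ in a known hypothesis set $K\subset\R^p$. The \emph{generalized Lasso} returns a solution $\hat\beta$ of
\begin{equation}\label{LS}\tag{LS$_K$}
\min_{\beta\in K}\ \frac1n\sum_{i=1}^n(y_i-\ip{x_i,\beta})^2 .
\end{equation}
We call $\xi:=y-\ip{x,\bn}$ the \emph{noise}. It may depend on $x$, as it does in non-linear observation models \cite{PV}.

For sub-Gaussian data, the error is bounded by a multiple of $\sigma\gamma_2/\sqrt n$, where $\sigma$ is the noise level and $\gamma_2$ is the local Gaussian width of $K$. For sub-exponential data a second chaining functional $\gamma_1$ appears, and it can be much larger than $\gamma_2$. Let us fix the confidence level and ignore bias terms and small-ball constants for the moment. For $n\gtrsim\gamma_2^2+\gamma_1$, the main theorem of Genzel and Kipp \cite[Thm.~2.10]{GK} and a result of Sattar and Oymak \cite{SO} then give the error bounds
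\begin{equation}\label{eq:old}
\sigma\cdot\frac{\gamma_2+\gamma_1}{\sqrt n}
\qquad\text{and}\qquad
\sigma\cdot\Big(\frac{\gamma_2}{\sqrt n}+\frac{\gamma_1}{n}\Big)\log n ,
\end{equation}
respectively. Neither bound implies the other. Genzel and Kipp ask whether the multiplier estimate behind their bound is tight, and whether heavier-tailed inputs can be treated \cite[Sec.~4]{GK}. This leads to the following question.

\begin{problem}\label{problem}
What is the true order of the error of \eqref{LS} for sub-exponential inputs? How does it depend on $K$, on the noise distribution, and on the confidence level?
\end{problem}

In the simplified situation of \eqref{eq:old}, our answer is
\begin{equation}\label{eq:new}
\sigma\cdot\Big(\frac{\gamma_2}{\sqrt n}+\frac{\gamma_1}{n}\log\Big(\eu+\frac{n}{\gamma_1}\Big)\Big).
\end{equation}
This improves both bounds in \eqref{eq:old}, and the remaining logarithm is necessary.

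\subsection{A Simple Error Bound for Heavy-Tailed Noise}

The following consequence of our results can be stated without chaining functionals.

\begin{proposition}\label{prop:intro}
Let $x$ be isotropic with $\norm{x}_{\psi_1}\le\kappa_0$, and let $\xi\in L^4$ satisfy $\E[\xi x]=0$. Suppose that the unit vectors of $\cone(K-\bn)$ lie in the convex hull of at most $\eu^d$ vectors of Euclidean norm at most $\kappa_0$, where $d\ge1$. If $n\gtrsim d$ and $\delta\in(0,1)$, then with probability at least $1-2\eu^{-d}-2\delta$, every minimizer of \eqref{LS} satisfies
\[
\norm{\hat\beta-\bn}_2\lesssim\delta^{-1/4}\,\norm{\xi}_{L^4}\sqrt{d/n}.
\]
The hidden constants depend only on $\kappa_0$.
\end{proposition}

Thus the Gaussian rate holds without logarithmic losses, although the noise has only four moments and depends on the input. Fewer than four moments do not suffice (Subsection~\ref{sec:thin}).

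\subsection{Contributions and Overview}

Our upper bound, Theorem~\ref{thm:upper}, is expressed through a norm of the noise vector. It says that the heavy tails of the input cost the Euclidean norm of the $\gamma_1^2/n$ largest noise values, divided by $\sqrt n$. The theorem contains \cite[Thm.~2.10]{GK} (see Appendix~\ref{app:remarks}). It also allows $\alpha$-sub-exponential inputs and noise in $L^r$ for any $r>2$, and its failure probability has no floor $\exp(-c\sqrt n)$. Corollary~\ref{cor:rates} gives explicit rates, including \eqref{eq:new}.

Subsection~\ref{sec:lower} solves Problem~\ref{problem} for inputs with independent sub-exponential coordinates, the prototypical case in \cite{GK}. Theorem~\ref{thm:sharp} shows that the same norm gives a lower bound for \emph{every} convex cone and \emph{every} noise distribution. Theorem~\ref{thm:size} shows that the sample-size condition is necessary for every convex cone.

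Section~\ref{sec:apps} contains examples, and Section~\ref{sec:outlook} states what remains open. The proofs are in Section~\ref{sec:proofs}. The external results they use are listed as (F1)--(F6) in Appendix~\ref{app:facts}.

\subsection{Differentiation from Previous Works}

The model, the notion of generic Bernstein concentration, and the sample-size condition come from \cite{GK}. The optimization over skeletons goes back to Oymak \cite{Oy}. We treat the quadratic process by the small-ball method \cite{KM,Me15}, and nothing is new in that step.

The difference lies in the multiplier process. Mendelson's inequality \cite{Me16}, which is used in \cite{GK}, allows dependent noise in $L^r$ but leads to the term $\gamma_1/\sqrt n$. We clip the noise at a level determined by the complexity of $K$ and absorb the remainder into the quadratic process. Truncating the noise is a standard device, see e.g.\ \cite{KP}, and offsetting by the quadratic term is the idea behind \cite{LRS}. The resulting norm involves a classical $K$-functional \cite{Ho}. Our contribution is to show that this combination gives the exact order of the error.

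Least squares with heavy-tailed noise has been studied under entropy conditions in \cite{HW,KP}, with lower bounds for specially constructed function classes. Our lower bounds hold for each given cone. Deviation inequalities for $\alpha$-sub-exponential matrices in terms of $\gamma_\alpha$ alone appear in \cite{DHUW}. The recent papers \cite{FXZT,Zh} use narrow sets of directions to show that a small-ball condition does not give Gaussian sample complexity. The cones of Subsection~\ref{sec:thin} are of a similar kind, but our inputs are sub-exponential.

\subsection{Notation}

The letters $c,C$ denote positive constants. They and the constants hidden in $\lesssim$, $\gtrsim$, $\asymp$ depend at most on the exponents $\alpha$ and $r$ introduced below. In a hypothesis, $\gtrsim$ refers to a sufficiently large constant. We write $\Ball^p$ for the Euclidean unit ball, $\mathbf e_j$ for the standard basis vectors, and $[s]_+:=\max\{s,0\}$. We set $\norm{Z}_{\psi_\alpha}:=\inf\{s>0:\E\exp(|Z/s|^\alpha)\le2\}$ for a random variable, and $\norm{x}_{\psi_\alpha}:=\sup_{v\in\Ball^p}\norm{\ip{x,v}}_{\psi_\alpha}$ for a random vector. Isotropy means $\E[xx^T]=I_p$. The matrix $X\in\R^{n\times p}$ has rows $x_i$, and $\bxi:=(\xi_1,\dots,\xi_n)$ with $\xi_i:=y_i-\ip{x_i,\bn}$.

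\section{Main Results}

\subsection{Preliminaries and the Noise Functional}

\begin{definition}[Generic Bernstein concentration of order $\alpha$]
Let $\alpha\in(0,1]$ and let $\norm{\cdot}_g,\norm{\cdot}_e$ be semi-norms on $\R^p$. A random vector $x$ has \emph{generic Bernstein concentration of order $\alpha$} with respect to $(\norm{\cdot}_g,\norm{\cdot}_e)$ if
\begin{equation}\label{eq:GB}
\Prob\big(|\ip{x,v}|>\sqrt s\,\norm{v}_g+s^{1/\alpha}\norm{v}_e\big)\le2\eu^{-s}\qquad\text{for all }v\in\R^p,\ s\ge0 .
\end{equation}
\end{definition}

The condition of \cite[Def.~2.2]{GK} implies \eqref{eq:GB} with $\alpha=1$.

For $\theta>0$, Talagrand's functional is
\[
\gamma_\theta(S,\norm{\cdot}):=\inf\ \sup_{v\in S}\ \sum_{j\ge0}2^{j/\theta}\operatorname{diam}\mathcal A_j(v).
\]
The infimum runs over increasing sequences of partitions $\mathcal A_j$ of $S$ with $|\mathcal A_0|=1$ and $|\mathcal A_j|\le2^{2^j}$, and $\mathcal A_j(v)$ is the cell containing $v$. For $u\ge1$ we put
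\[
\Gamma_{\theta,u}(S,\norm{\cdot}):=\gamma_\theta(S,\norm{\cdot})+u^{1/\theta}\sup_{v\in S}\norm{v}.
\]

\begin{definition}[Complexity parameters]
A \emph{skeleton} of $T\subset\R^p$ is a set $S$ with $T\subset\conv(S)$. Positive numbers $(A,B)$ form a \emph{complexity pair of $T$ at level $u$} if some skeleton $S$ satisfies
\[
\Gamma_{2,u}(S,\norm{\cdot}_g+\norm{\cdot}_e)\le A,\qquad\Gamma_{\alpha,u}(S,\norm{\cdot}_e)\le B .
\]
Following \cite{GK}, the \emph{q-complexity} is the following infimum over all skeletons:
\[
q_n(T):=\inf_S\Big\{\gamma_2(S,\norm{\cdot}_g+\norm{\cdot}_e)+\frac{\gamma_\alpha(S,\norm{\cdot}_e)}{\sqrt n}\Big\}.
\]
\end{definition}

The error bound of \cite{GK} uses the \emph{m-complexity} $m(T)$. It is the infimum of $\gamma_2(S,\norm{\cdot}_g)+\gamma_1(S,\norm{\cdot}_e)$ over all skeletons of $T\cup\{0\}$.

For a precision level $t>0$, the relevant directions and the mismatch covariance are
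\[
K^t:=\Big\{\frac{\beta-\bn}{\norm{\beta-\bn}_2}:\beta\in K,\ \norm{\beta-\bn}_2\ge t\Big\},\qquad\rho_t:=\sup_{v\in K^t}\E[\xi\ip{x,v}].
\]
For convex $K$, the set $K^t$ consists of the unit vectors of $t^{-1}(K-\bn)$, as in \cite{GK}. We always assume $K^t\ne\emptyset$, since otherwise the error is trivially less than $t$.

\begin{assumption}[Model setup]\label{ass}
Let $\bn\in K\subset\R^p$ and $t>0$. The input $x$ satisfies \eqref{eq:GB}, and $\sigma_r:=\norm{\xi}_{L^r}<\infty$ for some $r\in(2,\infty)$. The numbers $\tau,Q,\kappa>0$ satisfy
\[
\Prob(|\ip{x,v}|\ge2\tau)\ge Q\quad\text{and}\quad\norm{\ip{x,v}}_{L^2}\le\kappa\qquad\text{for all }v\in K^t .
\]
\end{assumption}

A finite $\kappa$ always exists by \eqref{eq:GB}, and $\kappa^2\ge4\tau^2Q$.

\begin{definition}[Noise functional]
Given $A,B,\kappa>0$, define for $a\in\R^n$
\begin{align}
N(a)&:=\min_{L\ge0}\Big\{BL+\kappa\sqrt n\,\big\lVert([|a_i|-L]_+)_{i\le n}\big\rVert_2\Big\}\label{eq:Nmin}\\
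&\phantom{:}=\max\big\{\ip{a,z}:\norm{z}_1\le B,\ \norm{z}_2\le\kappa\sqrt n\big\},\label{eq:Nmax}\\
R(a)&:=\frac{A\norm{a}_2+N(a)}{n}.\notag
\end{align}
\end{definition}

The two formulas for $N$ agree because the infimal convolution of two norms is dual to the maximum of their dual norms. In particular, $R$ is a permutation-invariant norm that is increasing in each $|a_i|$. To interpret $N$, put $k=B^2/(\kappa^2n)$. If $k\le1$, then $N(a)=B\norm{a}_\infty$. If $k\ge1$, then $N(a)$ is comparable to $\kappa\sqrt n$ times the Euclidean norm of the $k$ largest $|a_i|$, see \cite{Ho}.

\subsection{A Local Error Bound for \eqref{LS}}

\begin{theorem}[General error bound]\label{thm:upper}
Let Assumption~\ref{ass} hold, let $u\ge1$ and $\vartheta>0$, and let $(A,B)$ be a complexity pair of $K^t$ at level $u$. Suppose that
\begin{equation}\label{eq:n}
n\gtrsim\Big(\frac{q_n(K^t)+\tau\sqrt u}{\tau Q}\Big)^2
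\end{equation}
and
\begin{equation}\label{eq:t}
t\gtrsim\frac1{\tau^2Q}\Big([\rho_t]_++\frac{\sigma_rA}{\sqrt n}+\vartheta\Big).
\end{equation}
Then with probability at least $1-2\eu^{-u}-2\,\Prob(R(\bxi)>\vartheta)$, every minimizer $\hat\beta$ of \eqref{LS} satisfies $\norm{\hat\beta-\bn}_2<t$.
\end{theorem}

The theorem is false for $r=2$ (Appendix~\ref{app:remarks}). Estimating the quantiles of $R(\bxi)$ leads to the rates
\begin{align*}
\Phi&:=\frac A{\sqrt n}+\frac Bn\log\Big(\eu+\frac{\kappa n}B\Big)+\frac un\big(A+\min\{B,\kappa\sqrt n\}\big),\\
\Psi_r&:=\frac A{\sqrt n}+\min\Big\{\kappa^{2/r}\Big(\frac Bn\Big)^{1-2/r},\ \frac{B}{n^{1-1/r}}\Big\}.
\end{align*}

\begin{corollary}[Explicit rates]\label{cor:rates}
In the setting of Theorem~\ref{thm:upper}, assume \eqref{eq:n}. Then every minimizer satisfies $\norm{\hat\beta-\bn}_2<t$
\begin{enumerate}
\item[(i)] with probability at least $1-4\eu^{-u}$, if $\tau^2Q\,t\gtrsim[\rho_t]_++\norm{\xi}_{\psi_1}\Phi$;
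\item[(ii)] with probability at least $1-2\eu^{-u}-2\delta$, if $\delta\in(0,1)$ and $\tau^2Q\,t\gtrsim[\rho_t]_++\delta^{-1/r}\sigma_r\Psi_r$.
\end{enumerate}
\end{corollary}

For fixed $u$ and $\kappa=1$, part (i) is the rate \eqref{eq:new}.

\subsection{Matching Lower Bounds for \eqref{LS}}\label{sec:lower}

Let $\nu$ be any probability distribution on $\R$. Let $\Mod(\nu)$ be the class of models $y=\ip{x,\bn}+\xi$ in which $\xi\sim\nu$ and, conditionally on $\xi$, the coordinates of $x$ are independent and centered, with variance $1$ and $\psi_1$-norm at most $4$. By (F1) and (F6), these inputs satisfy \eqref{eq:GB} with $\alpha=1$ and $(C\norm{\cdot}_2,C\norm{\cdot}_\infty)$, and we may take $\kappa=1$ and $\tau,Q\asymp1$.

Let $G$ be a standard Gaussian vector in $\R^p$. Let $Y$ have independent Laplace coordinates of variance $1$, that is, with density $2^{-1/2}\exp(-\sqrt2|s|)$. For a closed convex set $K$, put $T:=t^{-1}(K-\bn)\cap\Ball^p$ and
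\[
w:=\E\max_{v\in T}\ip{G,v},\qquad\wexp:=\E\max_{v\in T}\ip{Y,v},\qquad\mu:=\max_{v\in T}\norm{v}_\infty .
\]
The first two numbers are the \emph{Gaussian width} and the \emph{exponential width} \cite{SBR} of $T$. If $K-\bn$ is a cone, then $T$ does not depend on $t$. In this subsection, $R$, $\Phi$ and $\Psi_r$ are formed with
\begin{equation}\label{eq:AB}
A:=w+\sqrt u,\qquad B:=\wexp+u\mu,\qquad\kappa:=1 .
\end{equation}
By (F2), $(CA,CB)$ is a complexity pair of $K^t$ at level $u$, and \eqref{eq:n} follows from
\begin{equation}\label{eq:n2}
n\gtrsim w^2+\wexp+u .
\end{equation}

\begin{theorem}[Two-sided error bound]\label{thm:sharp}
Let $K$ be closed and convex, let $\bn\in K$, $t>0$, $u\ge1$, and assume \eqref{eq:n2}. Let $\nu$ be any distribution on $\R$.
\begin{enumerate}
\item[(i)] For every model in $\Mod(\nu)$, with probability at least $1-2\eu^{-u}-\Prob(R(\bxi)>ct)$, every minimizer of \eqref{LS} satisfies $\norm{\hat\beta-\bn}_2<t$.
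\item[(ii)] There are a closed convex set $K'$ with $\bn\in K'\subset K$ and a model in $\Mod(\nu)$ such that, with probability at least $\eu^{-Cu}\,\Prob(R(\bxi)\ge t)$, every minimizer of $(\mathrm{LS}_{K'})$ satisfies $\norm{\hat\beta-\bn}_2\ge ct$.
\end{enumerate}
In (ii), $K'$ can be chosen compact. If $K-\bn$ is a cone, one can also take $K'=K$. If $|\xi|$ takes only one non-zero value, $x$ can be chosen independent of $\xi$, with i.i.d.\ coordinates.
\end{theorem}

For cones, the worst-case error therefore behaves like $R(\bxi)$, without any moment assumption on the noise. For general convex sets, no bound that is monotone in $K$ can improve on (i). Passing to a subset in (ii) cannot be avoided (Appendix~\ref{app:remarks}).

\begin{corollary}[Optimality of the rates]\label{cor:sharp}
Let $K-\bn\ne\{0\}$ be a closed convex cone, let $u\ge1$, $\sigma>0$, and assume \eqref{eq:n2}. There is a model of the above type, with i.i.d.\ input coordinates and independent symmetric noise satisfying $\norm{\xi}_{\psi_1}\le\sigma$, in which $\norm{\hat\beta-\bn}_2\gtrsim\sigma\Phi$ with probability at least $\eu^{-Cu}$. The same holds with $\norm{\xi}_{L^r}\le\sigma$ and $\Psi_r$ in place of $\Phi$.
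\end{corollary}

Multiplying $u$ by a constant changes $\Phi$ by at most a constant factor. Hence, for every cone and every $u$ above a universal constant, the worst-case $(1-\eu^{-u})$-quantile of the error under sub-exponential noise is of order $\sigma\Phi$ throughout the range \eqref{eq:n2}. The geometric terms in \eqref{eq:n2} are necessary as well.

\begin{theorem}[Sample complexity]\label{thm:size}
Let $\Cone=K-\bn$ be a closed convex cone and let $n\le c(w^2+\wexp)$. Then for $x=G$ or for $x=Y$, with probability at least $1/2$, there is a non-zero $v\in\Cone$ with $Xv=0$. In particular, \eqref{LS} then fails to identify $\bn$ even without noise.
\end{theorem}

\section{Applications and Examples}\label{sec:apps}

\subsection{Sparse Recovery and the Lifted Lasso}

Let $\bn$ be $k$-sparse and $K=\{\beta:\norm{\beta}_1\le\norm{\bn}_1\}$. The unit vectors of $\cone(K-\bn)$ are convex combinations of $k$-sparse vectors of norm at most $3$ \cite[Appx.~C]{GK}. Taking a $1/2$-net on each support, we see that Proposition~\ref{prop:intro} applies with $d\asymp k\log(\eu p/k)$. This gives the rate $\sqrt{k\log(\eu p/k)/n}$ for all isotropic sub-exponential inputs. The rate obtained in \cite{GK} for these inputs is $\sqrt{k/n}\,\log(2p)$.

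The gain is polynomial for the lifted Lasso, which motivated \cite{GK}. Let $g$ be standard Gaussian in $\R^\ell$. Then $x=(gg^T-I_\ell)/\sqrt2$ is isotropic on the symmetric matrices, and $\norm{x}_{\psi_1}\lesssim1$. Let $y=f(\ip{g,\beta_0})\in L^4$ with $\norm{\beta_0}_2=1$. By rotation invariance, $\bn:=\E[yx]=\lambda\beta_0\beta_0^T$ for some $\lambda$, and $\E[\xi x]=0$. Assume $\lambda>0$, and let $K$ consist of the positive semidefinite matrices of trace at most $\lambda$.

Every $V\in K-\bn$ has non-positive trace and at most one negative eigenvalue, so its nuclear norm is at most $2\norm{V}_F$. If $\mathcal N$ is a $1/4$-net of the unit sphere, the symmetric matrices of nuclear norm at most $1$ lie in $2\conv\{\pm aa^T:a\in\mathcal N\}$. Proposition~\ref{prop:intro} thus gives the rate $\sqrt{\ell/n}$ for $n\gtrsim\ell$.

On the other hand, for $t\le\lambda$ the set $K^t$ contains $(aa^T-\beta_0\beta_0^T)/\sqrt2$ for all unit vectors $a\perp\beta_0$. By Lemma~\ref{lem:chain}, $m(K^t)\gtrsim\E\sup_{V\in K^t}\ip{x,V}\ge(\ell-2)/2$ for every valid choice of semi-norms. So \cite[Thm.~2.10]{GK} gives at best $\ell/\sqrt n$. For results tailored to phase retrieval with heavy-tailed noise, see \cite{HLN}.

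\subsection{Thin Cones}\label{sec:thin}

For $p\ge3$ and $\eta\in(0,1]$, let $\bn=0$ and
\[
K=\Cone_\eta:=\Big\{v\in\R^p:\sum_{j\ge2}|v_j|\le\eta v_1\Big\},\qquad S:=\{0\}\cup\{\mathbf e_1\pm\eta\mathbf e_j:j\ge2\}.
\]
Then $S/\sqrt2\subset T\subset\conv(S)$, and therefore
\begin{equation}\label{eq:thin}
\max_{v\in T}\ip{z,v}\asymp\Big[z_1+\eta\max_{j\ge2}|z_j|\Big]_+ .
\end{equation}
It follows that $w\asymp1+\eta\sqrt{\log p}$ and $\wexp\asymp1+\eta\log p$.

\paragraph{The m-complexity cannot be replaced by the q-complexity.}
Take $\eta=(\log p)^{-1/2}$ and $\log p\asymp n$. Then $q_n(K^t)\lesssim1$ with respect to $(\norm{\cdot}_2,\norm{\cdot}_\infty)$. Yet Corollary~\ref{cor:sharp} with $u=1$ gives an error $\gtrsim\sigma\log(n)/\sqrt n$ with constant probability.

\paragraph{Proposition~\ref{prop:intro} needs four moments.}
Take $\eta=1$, $d=\log(2p)$ and $n\asymp d^2$. For $r<4$ we have $\Psi_r\gtrsim d^{-1+2/r}$, which is of larger order than $\sqrt{d/n}\asymp d^{-1/2}$.

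\paragraph{The exponential width does not control general sub-exponential inputs.}
Referring to \cite[Thm.~3]{SBR}, Genzel and Kipp leave open whether $\wexp$ controls the quadratic process for all isotropic sub-exponential inputs \cite[Subsec.~3.3]{GK}. It does not. Let $p-1$ be a power of two and $\eta=(\log p)^{-1/2}$. Let $U$ fix $\mathbf e_1$ and act on the other coordinates as a normalized Hadamard matrix. By (F1), $\E\max_{j\ge2}|\ip{Y,U\mathbf e_j}|\lesssim\sqrt{\log p}$, so the rotated cone $U\Cone_\eta$ has $\wexp\lesssim1$. The input $x=UY$ is isotropic and log-concave, with $\norm{x}_{\psi_1}\lesssim1$. By the Laplace case in the proof of Theorem~\ref{thm:size}, $\ker X$ contains a non-zero vector of $U\Cone_\eta$ with probability at least $1/2$ whenever $n\le c\sqrt{\log p}$.

\medskip
Thin cones also give lower bounds for uniformly sub-exponential inputs and for $\alpha<1$.

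\begin{proposition}\label{prop:alpha}
Let $\alpha\in(0,1]$, $u\ge1$, $A\ge\sqrt u$, $B\ge A^{2/\alpha}$ and $n\gtrsim B$. There are $p$ and $\eta$ such that $(CA,CB)$ is a complexity pair of $\Cone_\eta\cap\Ball^p$ at level $u$, with respect to both $(\norm{\cdot}_2,\norm{\cdot}_\infty)$ and $(0,\norm{\cdot}_2)$. Moreover, Theorem~\ref{thm:sharp}(ii) and Corollary~\ref{cor:sharp} hold for $K=\Cone_\eta$ and this pair $(A,B)$, if the $\psi_1$-bound in the definition of $\Mod(\nu)$ is replaced by a $\psi_\alpha$-bound $C$.
\end{proposition}

\section{Conclusion and Outlook}\label{sec:outlook}

The functional $\gamma_1$ affects the Lasso only through the largest noise values, and for independent sub-exponential coordinates this description is exact on every cone. Three questions are not settled here.
\begin{itemize}
\item \textbf{Other semi-norms.} Optimality for each individual cone is proved only for $\alpha=1$ and $(\norm{\cdot}_2,\norm{\cdot}_\infty)$. For $(0,\norm{\cdot}_2)$ and for $\alpha<1$, Proposition~\ref{prop:alpha} shows optimality as a function of $(A,B)$, in the range $B\ge A^{2/\alpha}$.
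\item \textbf{Small-ball constants.} The factor $(\tau^2Q)^{-1}$ in \eqref{eq:t} improves the factor $(\tau Q)^{-2}$ of \cite{GK}, but our lower bounds concern $\tau,Q\asymp1$.
\item \textbf{Other estimators.} Our lower bounds on the error concern \eqref{LS}. They are not minimax bounds, and robust estimators may do better.
\end{itemize}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Increments and Chaining}

\begin{lemma}\label{lem:incr}
Let $x$ satisfy \eqref{eq:GB}. Let $\zeta$ be a random variable, possibly dependent on $x$, with $|\zeta|\le L$ and $\norm{\zeta}_{L^r}\le\sigma$. For independent copies $(x_i,\zeta_i)$, put $Z:=\sum_{i\le n}(\zeta_ix_i-\E[\zeta x])$. Then for all $v\in\R^p$, $V\ge0$ and $s\ge2$,
\[
\Prob\Big(\sum_i\zeta_i^2\le V^2,\ \ \ip{Z,v}>C\sqrt s\,(V+\sigma\sqrt n)(\norm{v}_g+\norm{v}_e)+Cs^{1/\alpha}L\norm{v}_e\Big)\le2\eu^{-s}.
\]
\end{lemma}

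\begin{proof}
We may assume $\sigma>0$ and $\norm{v}_g+\norm{v}_e>0$, since otherwise $\ip{Z,v}=0$. Define $W\ge0$ by $|\ip{x,v}|=\sqrt W\norm{v}_g+W^{1/\alpha}\norm{v}_e$. By \eqref{eq:GB}, $\Prob(W>a)\le2\eu^{-a}$ for all $a\ge0$. Hence $\E\eu^{W/4}\le2$ and $\norm{W}_{L^j}\lesssim j$ for $j\ge1$. We can write
\[
\ip{x,v}=\norm{v}_gF+\norm{v}_eH,\qquad|F|=\sqrt W,\quad|H|=W^{1/\alpha}.
\]
Put $\bar r:=r/(r-2)$. H\"older's inequality gives $\E[\zeta^2D]\le\sigma^2\norm{D}_{L^{\bar r}}$ for every random variable $D\ge0$.

\emph{The sub-Gaussian part.} We use an exponential inequality of the kind known for self-normalized sums \cite{PLS}. For fixed $z\in\R$, the function $f(a):=\exp(az-\bar ra^2)$ satisfies
\[
f''(a)\le(z-2\bar ra)^2\exp\Big(-\frac{(z-2\bar ra)^2}{4\bar r}\Big)\,\eu^{z^2/(4\bar r)}\le2\bar r\,\eu^{z^2/(4\bar r)} .
\]
Thus $f(a)\le1+az+\bar ra^2\eu^{z^2/(4\bar r)}$. Taking $a=\lambda\zeta$ and $z=F$, with $\lambda>0$, we obtain
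\[
\E\exp(\lambda\zeta F-\bar r\lambda^2\zeta^2)\le\exp\big(\lambda\E[\zeta F]+2\bar r\lambda^2\sigma^2\big).
\]
By independence and Markov's inequality, with probability at least $1-\eu^{-s}$,
\[
\sum_i(\zeta_iF_i-\E[\zeta F])\le\bar r\lambda\Big(\sum_i\zeta_i^2+2n\sigma^2\Big)+\frac s\lambda .
\]
Choose $\lambda=\sqrt s/(V+\sigma\sqrt n)$. If $\sum_i\zeta_i^2\le V^2$, the right-hand side is $\lesssim\sqrt s\,(V+\sigma\sqrt n)$.

\emph{The heavy-tailed part.} For real $j\ge2$ we have $\E|\zeta H|^j\le L^{j-2}\sigma^2(Cj)^{j/\alpha}$. By symmetrization and (F3),
\[
\Big\lVert\sum_i(\zeta_iH_i-\E[\zeta H])\Big\rVert_{L^s}\lesssim\sup_{2\le j\le s}j^{1/\alpha-1}(\sigma\sqrt{ns})^{2/j}(sL)^{1-2/j}.
\]
Since $j=j^{2/j}j^{1-2/j}\le3s^{1-2/j}$, the right-hand side is
\[
\lesssim\sup_{2\le j\le s}(\sigma\sqrt{ns})^{2/j}(s^{1/\alpha}L)^{1-2/j}\le\sigma\sqrt{ns}+s^{1/\alpha}L .
\]
The sum exceeds $\eu$ times its $L^s$-norm with probability at most $\eu^{-s}$. Adding the two parts proves the claim.
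\end{proof}

The next lemma is the usual chaining tail bound \cite{Di,Ta}, restricted to an event.

\begin{lemma}\label{lem:chain}
Let $Z$ be a random vector in $\R^p$, $\Omega_0$ an event, and $\norm{\cdot}',\norm{\cdot}''$ semi-norms such that
\[
\Prob\big(\Omega_0\cap\{\ip{Z,v}>\sqrt s\,\norm{v}'+s^{1/\alpha}\norm{v}''\}\big)\le2\eu^{-s}\qquad\text{for all }v\in\R^p,\ s\ge2 .
\]
Let $S\subset\R^p$ and $u\ge1$. Then on $\Omega_0$, outside an event of probability at most $\eu^{-u}$,
\[
\sup_{v\in\conv(S)}\ip{Z,v}\lesssim\Gamma_{2,u}(S,\norm{\cdot}')+\Gamma_{\alpha,u}(S,\norm{\cdot}'').
\]
If $\Prob(\Omega_0)=1$ and $\E Z=0$, the expectation of this supremum is $\lesssim\gamma_2(S,\norm{\cdot}')+\gamma_\alpha(S,\norm{\cdot}'')$.
\end{lemma}

\begin{proof}
By linearity it suffices to take the supremum over $S$, and by separability we may assume that $S$ is finite. Choose optimal partition sequences for the two $\gamma$-functionals, both ending in singletons. Let $\mathcal A_0=\{S\}$, and let $\mathcal A_j$ be the common refinement of their members of index $j-1$. Then $|\mathcal A_j|\le2^{2^j}$. Fix a point in each cell, and let $\pi_jv$ be the point chosen in $\mathcal A_j(v)$. With $u\le2^{j_0}<2u$, write
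\[
v=\pi_{j_0}v+\sum_{j>j_0}(\pi_jv-\pi_{j-1}v).
\]
The term of index $j\ge j_0$ takes at most $2^{2^j}$ values. Apply the hypothesis to each value with $s=2^{j+2}$. The total failure probability is at most $\sum_{j\ge j_0}2\cdot2^{2^j}\eu^{-2^{j+2}}\le\eu^{-u}$. The first term contributes the two radius terms in $\Gamma_{2,u}$ and $\Gamma_{\alpha,u}$. Since $\pi_jv,\pi_{j-1}v\in\mathcal A_{j-1}(v)$, the other terms contribute the two $\gamma$-functionals.

For the last claim, translate $S$ so that it contains $0$. Its radii are then bounded by the $\gamma$-functionals, and we integrate the tail bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

For a level $L\ge0$, split the noise as
\[
\xi=\zeta+\chi,\qquad\zeta:=\sign(\xi)\min\{|\xi|,L\},\qquad|\chi|=[|\xi|-L]_+ ,
\]
and let $\bm\chi:=(\chi_1,\dots,\chi_n)$. For a unit vector $v$ and $s>0$, the excess empirical risk of $\bn+sv$ over $\bn$ is $\mathcal E(sv):=\frac{s^2}n\norm{Xv}_2^2-\frac{2s}n\ip{\bxi,Xv}$. The inequality $2s\ip{\bm\chi,Xv}\le\frac{s^2}2\norm{Xv}_2^2+2\norm{\bm\chi}_2^2$ yields
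\begin{equation}\label{eq:offset}
\mathcal E(sv)\ge\frac{s^2}{2n}\norm{Xv}_2^2-\frac{2s}n\sum_i\zeta_i\ip{x_i,v}-\frac2n\norm{\bm\chi}_2^2 .
\end{equation}
A minimizer has non-positive excess risk. It therefore suffices to show that $\mathcal E(sv)>0$ for all $v\in K^t$ and $s\ge t$.

\subsubsection{The Quadratic Process}

\begin{lemma}\label{lem:quad}
Under \eqref{eq:n}, with probability at least $1-\eu^{-u}$, we have $\norm{Xv}_2^2\ge n\tau^2Q/2$ for all $v\in K^t$.
\end{lemma}

\begin{proof}
We follow \cite{Me15}. The function $\phi(a):=\min\{1,[|a|/\tau-1]_+\}$ is $\tau^{-1}$-Lipschitz and satisfies $\mathbf 1_{|a|\ge2\tau}\le\phi(a)\le a^2/\tau^2$. Let $\varepsilon_i$ be independent random signs. By the bounded differences inequality, symmetrization and contraction, with probability at least $1-\eu^{-u}$,
\[
\inf_{v\in K^t}\sum_i\phi(\ip{x_i,v})\ge nQ-\frac2\tau\,\E\sup_{v\in K^t}\Big\langle\sum_i\varepsilon_ix_i,v\Big\rangle-\sqrt{nu/2}.
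\]
Apply Lemma~\ref{lem:incr} with random signs as multipliers, $L=\sigma=1$ and $V=\sqrt n$. Lemma~\ref{lem:chain} then bounds the expectation by $C\sqrt n\,q_n(K^t)$. By \eqref{eq:n}, the right-hand side is at least $nQ/2$.
\end{proof}

\subsubsection{The Clipped Multiplier Process}

\begin{lemma}\label{lem:mult}
Let $L,V,M\ge0$ be such that $\Omega_0:=\{\norm{\bxi}_2\le V,\ \norm{\bm\chi}_2\le M\}$ has probability at least $1/2$. Then on $\Omega_0$, outside an event of probability at most $\eu^{-u}$,
\[
\sup_{v\in K^t}\frac1n\sum_i\zeta_i\ip{x_i,v}\le\rho_t+C\Big(\frac{\sigma_rA}{\sqrt n}+\frac{AV+BL}n+\frac{\kappa M}{\sqrt n}\Big).
\]
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:incr} and~\ref{lem:chain} bound the centered sum by $C(A(V+\sigma_r\sqrt n)+BL)$. For the mean we have $\E[\zeta\ip{x,v}]\le\rho_t+\E|\chi\ip{x,v}|$, so it remains to estimate the last term.

Let $M>0$. Since $\Prob(\norm{\bm\chi}_2\le M)\ge1/2$, independence gives $(\E\eu^{-\chi^2/M^2})^n\ge1/(2\eu)$. Hence $\E[1-\eu^{-\chi^2/M^2}]\le2/n$, and so $\E\min\{\chi^2/M^2,1\}\le4/n$. We split according to whether $|\chi|\le M$ and apply the Cauchy--Schwarz inequality to both parts:
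\[
\E|\chi\ip{x,v}|\le\frac{2M}{\sqrt n}\,\kappa+\frac2{\sqrt n}\norm{\xi\ip{x,v}}_{L^2}.
\]
The case $M=0$ follows by letting $M\downarrow0$. Finally, H\"older's inequality and \eqref{eq:GB} give $\norm{\xi\ip{x,v}}_{L^2}\lesssim\sigma_r(\norm{v}_g+\norm{v}_e)\le\sigma_rA$ for $v\in K^t$.
\end{proof}

\subsubsection{Controlling the Excess Risk}

We may assume $\Prob(R(\bxi)\le\vartheta)\ge1/2$, since otherwise the claim is void. Choose
\begin{equation}\label{eq:LVM}
L:=\frac{n\vartheta}B,\qquad V:=\frac{n\vartheta}A,\qquad M:=\frac{\sqrt n\,\vartheta}\kappa .
\end{equation}
Suppose that $R(\bxi)\le\vartheta$. Then $\norm{\bxi}_2\le V$, and the optimal level in \eqref{eq:Nmin} is at most $L$. Raising the level only shrinks the remainder, so $\norm{\bm\chi}_2\le M$. Thus $\{R(\bxi)\le\vartheta\}\subset\Omega_0$.

Now combine \eqref{eq:offset} with Lemmas~\ref{lem:quad} and~\ref{lem:mult}, and use $\kappa^2\ge4\tau^2Q$. With probability at least $1-2\eu^{-u}-\Prob(R(\bxi)>\vartheta)$, for all $v\in K^t$ and $s>0$,
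\begin{equation}\label{eq:final}
\mathcal E(sv)\ge\frac{\tau^2Q}4s^2-2s\Big(\rho_t+C\frac{\sigma_rA}{\sqrt n}+C\vartheta\Big)-\frac{\vartheta^2}{2\tau^2Q}.
\end{equation}
For $s\ge t$, condition \eqref{eq:t} bounds each of the two subtracted terms by $\tau^2Qs^2/16$. Hence $\mathcal E(sv)>0$. \qed

\subsection{Proofs of Corollary~\ref{cor:rates} and Proposition~\ref{prop:intro}}

For part (i), take $r=4$ and $\sigma:=\norm{\xi}_{\psi_1}\gtrsim\sigma_4$. Let $\xi_1^*\ge\dots\ge\xi_n^*$ be the ordered values $|\xi_i|$, and put $a_j:=\log(4\eu n/j)$ and $a_j':=1/j$. We have $\Prob(\xi_j^*>\sigma s)\le\binom nj(2\eu^{-s})^j$, which is at most $2^{-j}\eu^{-u}$ for $s=a_j+ua_j'$. So with probability at least $1-\eu^{-u}$,
\begin{equation}\label{eq:order}
\xi_j^*\le\sigma(a_j+ua_j')\qquad\text{for all }j\le n,
\end{equation}
and then $R(\bxi)\le\sigma(R(a)+uR(a'))$. Comparison with an integral gives $\sum_j[a_j-L]_+^2\le8\eu n\,\eu^{-L}$. The choices $L=0$ and $L=2\log(\eu+\kappa n/B)$ show that
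\[
\norm{a}_2\lesssim\sqrt n,\qquad N(a)\lesssim B\log(\eu+\kappa n/B).
\]
Moreover, $\norm{a'}_2\le2$ and $N(a')\le\min\{B,2\kappa\sqrt n\}$. Hence $R(\bxi)\lesssim\sigma\Phi$, and Theorem~\ref{thm:upper} applies with $\vartheta=c\tau^2Qt$.

For part (ii), every $z$ in \eqref{eq:Nmax} satisfies $\norm{z}_{r/(r-1)}\le\min\{B^{1-2/r}(\kappa\sqrt n)^{2/r},B\}$. By H\"older's inequality, $R(\bxi)\le n^{-1/r}\norm{\bxi}_r\Psi_r$. By Markov's inequality, $n^{-1/r}\norm{\bxi}_r\le\delta^{-1/r}\sigma_r$ with probability at least $1-\delta$. We conclude as before.

In Proposition~\ref{prop:intro}, condition \eqref{eq:GB} holds with $\alpha=1$ and $(0,\kappa_0\norm{\cdot}_2)$. Also $\kappa=1$, $\rho_t=0$, and $\tau,Q\asymp1$ by (F6). Passing to singletons as early as possible shows that the given skeleton has $\gamma_2\lesssim\sqrt d$ and $\gamma_1\lesssim d$. For $u=d$ we may thus take $A\asymp\sqrt d$ and $B\asymp d$. Then \eqref{eq:n} follows from $n\gtrsim d$, and $\Psi_4\lesssim\sqrt{d/n}$. Now apply part (ii). \qed

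\subsection{Proof of Theorem~\ref{thm:sharp}}

\subsubsection{The Upper Bound}

Put $\vartheta=ct$ and choose $L$ as in \eqref{eq:LVM}. Condition on a vector $\bxi$ with $R(\bxi)\le\vartheta$. The entries of $X$ are then independent and centered. By (F1), the vector $Z=\sum_i\zeta_ix_i$ satisfies the hypothesis of Lemma~\ref{lem:chain} with the semi-norms $C\norm{\bxi}_2\norm{\cdot}_2$ and $CL\norm{\cdot}_\infty$. So with conditional probability at least $1-\eu^{-u}$,
\[
\sup_{v\in K^t}\ip{Z,v}\lesssim A\norm{\bxi}_2+BL\le2n\vartheta .
\]
Together with \eqref{eq:offset} and Lemma~\ref{lem:quad}, this gives \eqref{eq:final} without the terms involving $\rho_t$ and $\sigma_r$. Part (i) follows if $c$ is small.

\subsubsection{The Lower Bound for Cones}\label{sec:cones}

Let $K-\bn=\Cone$ be a closed convex cone, so that $T=\Cone\cap\Ball^p$. Of condition \eqref{eq:n2} we only use $n\ge A^2$. Put $h(z):=\max_{v\in T}\ip{z,v}$. This function is non-negative, sublinear and $1$-Lipschitz.

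Let $\hat v$ minimize $\norm{\bxi-Xv}_2$ over $\Cone$, and let $v\in\Cone$ satisfy $\ip{\bxi,Xv}>0$. Comparing $\hat v$ with the best multiple of $v$ gives
\begin{equation}\label{eq:test}
2\norm{\hat v}_2\,h(X^T\bxi)\ge2\ip{\bxi,X\hat v}\ge\norm{\bxi}_2^2-\norm{\bxi-X\hat v}_2^2\ge\frac{\ip{\bxi,Xv}^2}{\norm{Xv}_2^2}.
\end{equation}
It remains to choose a model and a test vector $v$. Let $\epsilon\in(0,1/2)$ be a small constant, fixed below. At least one of the events
\[
\Omega_1:=\{A\norm{\bxi}_2\ge\epsilon nt\},\qquad\Omega_2:=\{A\norm{\bxi}_2<\epsilon nt,\ N(\bxi)\ge nt/2\}
\]
has probability at least $\frac12\Prob(R(\bxi)\ge t)$. For each of them we give a model such that, conditionally on any $\bxi$ in the event, $\norm{\hat v}_2\gtrsim t$ with probability at least $\eu^{-Cu}$. All probabilities and expectations below are conditional on $\bxi$.

\paragraph{Case 1 (the event $\Omega_1$).}
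Let $x=G$ be independent of $\xi$. Then $g:=X^T\bxi/\norm{\bxi}_2$ is standard Gaussian. We first check that
\[
\Prob(h(g)\ge A/4)\ge\eu^{-3u}.
\]
If $w\le\sqrt u$, this holds because $T$ contains a unit vector and a standard normal variable exceeds $\sqrt u$ with probability at least $\eu^{-3u}$. If $w>\sqrt u$, then $\E h(g)^2\le w^2+1\le2w^2$ by (F4), and (F6) gives $\Prob(h(g)\ge w/2)\ge1/8$.

By (F4), $\Prob(h(g)>3A)\le\eu^{-9u/2}\le\frac12\eu^{-3u}$. So $A/4\le h(g)\le3A$ with probability at least $\frac12\eu^{-3u}$.

Let $v\in T$ attain $h(g)$, and let $P$ be the orthogonal projection onto $\bxi^\perp$. Then
\[
\ip{\bxi,Xv}=\norm{\bxi}_2h(g),\qquad\norm{Xv}_2^2=h(g)^2+\norm{PXv}_2^2 .
\]
Since $PX$ is independent of $g$, we have $\norm{PXv}_2^2\le2n$ with probability at least $1/2$, given $g$. On these events, \eqref{eq:test} yields
\[
\norm{\hat v}_2\ge\frac{\norm{\bxi}_2\,h(g)}{2(9A^2+2n)}\ge\frac{\epsilon t}{88}.
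\]

\paragraph{Case 2 (the event $\Omega_2$).}
Let $G$, $Y$, $\xi$ be independent, and define
\[
L:=\frac{nt}B,\qquad\omega:=\min\Big\{1,\frac L{|\xi|}\Big\},\qquad x:=\omega Y+\sqrt{1-\omega^2}\,G .
\]
This model belongs to $\Mod(\nu)$. We will only use that $\omega|\xi|\le L$, and that $1/\omega\le1+|\xi|/L$ when $\xi\ne0$. If $|\xi|\in\{0,a\}$, we may therefore take the constant $\omega=\min\{1,L/a\}$, which makes $x$ independent of $\xi$. We write $\omega_i,Y_i,G_i$ for the variables belonging to the $i$-th sample.

Scaling down a maximizer in \eqref{eq:Nmax}, we find $z\in\R^n$, supported on the support of $\bxi$, with
\[
z_i\xi_i\ge0,\qquad\norm{z}_1\le B,\qquad\norm{z}_2\le\sqrt n,\qquad\ip{\bxi,z}=nt/2 .
\]
The weights $\lambda_i:=z_i/\omega_i$ satisfy
\begin{equation}\label{eq:lambda}
\norm{\lambda}_1\le\norm{z}_1+\ip{\bxi,z}/L\le2B .
\end{equation}
By sublinearity, (F1), Lemma~\ref{lem:chain} and (F2),
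\begin{equation}\label{eq:den}
\E h(X^T\bxi)\le w\norm{\bxi}_2+\E h\Big(\sum_i\omega_i\xi_iY_i\Big)\lesssim A\norm{\bxi}_2+BL\le2nt .
\end{equation}
In view of \eqref{eq:test}, it suffices to find, with probability at least $\eu^{-Cu}$, a vector $v\in\Cone$ with
\begin{equation}\label{eq:goal}
\ip{\bxi,Xv}\ge nt/8,\qquad\norm{Xv}_2\le C\sqrt n,\qquad h(X^T\bxi)\le Cnt .
\end{equation}
Note that $\norm{\bxi}_2\le\epsilon nt$, because $A\ge1$. Write $b:=\wexp=\E h(Y)$.

\paragraph{Case 2a ($b\ge B/2$).}
Since $T$ contains a unit vector, (F6) gives $b\gtrsim1$. By (F4) it follows that
\begin{equation}\label{eq:L2}
\norm{h(Y)}_{L^2}\le C_0b .
\end{equation}
For each $i$ with $z_i\ne0$, put $h_i:=h(\sign(z_i)Y_i)$, which is distributed as $h(Y)$. Let $v_i\in T$ be a maximizer, chosen as a function of $Y_i$. Then
\[
Xv_i=\sign(z_i)\,\omega_ih_i\,\mathbf e_i+f_i ,
\]
where, given $Y_i$, the coordinates of $f_i\in\R^n$ are independent and centered with variance at most $1$. As $\Cone$ is a convex cone, it contains $v:=b^{-1}\sum_i|\lambda_i|v_i$. We have
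\[
Xv=\sum_i\frac{z_ih_i}b\,\mathbf e_i+f,\qquad f:=\frac1b\sum_i|\lambda_i|f_i .
\]
By \eqref{eq:lambda}, $\sum_i|\lambda_i|/b\le4$. The triangle inequality and \eqref{eq:L2} therefore give
\begin{equation}\label{eq:rest}
\E|\ip{\bxi,f}|\le4\norm{\bxi}_2\le4\epsilon nt,\qquad\E\norm{Xv}_2\le(C_0+4)\sqrt n .
\end{equation}
The non-negative variable $D:=\sum_i\xi_iz_ih_i/b$ satisfies $\E D=nt/2$ and $\norm{D}_{L^2}\le C_0\E D$. By (F6), $\Prob(D\ge nt/4)\ge4c_0$, where $c_0:=1/(16C_0^2)$. Apply Markov's inequality, each time with failure probability $c_0$, to \eqref{eq:den} and to the two bounds in \eqref{eq:rest}. Since $\ip{\bxi,Xv}=D+\ip{\bxi,f}$, the choice $\epsilon:=c_0/32$ gives \eqref{eq:goal} with probability at least $c_0$.

\paragraph{Case 2b ($u\mu>B/2$).}
Fix $v\in T$ and an index $j$ such that the $j$-th coordinate $v_j$ has modulus $\mu$. Let $\tilde X$ be the matrix obtained when the $j$-th coordinate of each $Y_i$ is shifted by $\lambda_i/v_j$. Thus $\tilde X=X+z\mathbf e_j^T/v_j$. Since $h(\mathbf e_j/v_j)\le1$,
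\[
\tilde Xv=Xv+z,\qquad h(\tilde X^T\bxi)\le h(X^T\bxi)+nt/2 .
\]
Moreover, $\E|\ip{\bxi,Xv}|\le\epsilon nt$ and $\E\norm{Xv}_2\le\sqrt n$. By \eqref{eq:den} and Markov's inequality, $\tilde X$ satisfies \eqref{eq:goal} with probability at least $1/2$.

By \eqref{eq:lambda}, the shift has $\ell^1$-norm at most $2B/\mu\le4u$. It therefore changes the joint Laplace density by a factor of at most $\eu^{4\sqrt2u}$. Hence $X$ itself satisfies \eqref{eq:goal} with probability at least $\frac12\eu^{-4\sqrt2u}$. This proves (ii) for cones, with $K'=K$.

\subsubsection{From Cones to Convex Sets}

For general $K$, pick $v_0\in K^t$. The compact convex set $T_0:=\frac12v_0+\frac14T$ is contained in $T$, and its elements have norms in $[1/4,3/4]$. So $\Cone:=\cone(T_0)$ is a closed convex cone, and $T':=\Cone\cap\Ball^p$ satisfies $T_0\subset T'\subset4T$.

The widths of $T_0$ are one quarter of those of $T$. Its $\ell^\infty$-radius is at least $\mu/8$, because $\frac14T\subset T_0-T_0$. Hence the parameters \eqref{eq:AB} of $T'$ satisfy $A/8\le A'\le4A$ and $B'\ge B/8$, and the corresponding noise functional satisfies $R'\ge R/8$.

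Apply the result for cones to $\Cone$ with $t/8$ in place of $t$, and put $K':=\bn+\frac t4T'\subset K$. By convexity, a minimizer over $K'$ at distance less than $t/4$ from $\bn$ is also a minimizer over $\bn+\Cone$. The claim follows. \qed

\subsection{Proof of Corollary~\ref{cor:sharp}}

By homogeneity, the value of $\sigma$ is irrelevant. Let $\xi$ be symmetric, with $|\xi|=a$ with probability $\pi$ and $\xi=0$ otherwise. If $a=\log(2/\pi)$, then $\norm{\xi}_{\psi_1}\le2$. If $a=\pi^{-1/r}$, then $\norm{\xi}_{L^r}=1$.

We have $1\lesssim B\le n$. So $k:=\lceil B^2/n\rceil$ satisfies $k\le n$ and $n/k\ge\frac12\min\{n,n^2/B^2\}$. Consider three values of $\pi$.
\begin{itemize}
\item If $\pi=1$, then $R(\bxi)\ge aA/\sqrt n$.
\item If $\pi=k/n$, then $\bxi$ has at least $k$ non-zero entries with probability at least $1/2$. Taking $z_i=\pm B/k$ on $k$ of them in \eqref{eq:Nmax} gives $R(\bxi)\ge aB/n$.
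\item If $\pi=\eu^{-u}$, then $\xi_1\ne0$ with probability $\eu^{-u}$, and in that case $R(\bxi)\ge a(A+\min\{B,\sqrt n\})/n$.
\end{itemize}
For $a=\log(2/\pi)$, these bounds dominate the three terms of $\Phi$ up to constants. For $a=\pi^{-1/r}$, the first two dominate the two terms of $\Psi_r$. Choose $\pi$ according to the largest term, and apply Theorem~\ref{thm:sharp}(ii) with $t$ equal to the corresponding bound. \qed

\subsection{Proof of Theorem~\ref{thm:size}}

Let $h$ be as in Subsection~\ref{sec:cones}. If $c$ is small, then $w\ge3\sqrt n$ or $\wexp\ge100n$. If $\Cone$ is a subspace, then $\dim\Cone\ge\max\{w,\wexp\}^2>n$, and we are done.

Otherwise, it suffices to show that with probability at least $1/2$,
\begin{equation}\label{eq:onto}
h(X^Ta)>0\qquad\text{for all }a\in\R^n\setminus\{0\}.
\end{equation}
Indeed, the convex cone $X\Cone$ then lies in no half-space, so it equals $\R^n$. Choose $v\in\Cone$ with $-v\notin\Cone$, and $v'\in\Cone$ with $Xv'=-Xv$. Then $v+v'$ is the required vector.

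\emph{Gaussian case.} Let $w\ge3\sqrt n$ and $x=G$. The minimum of $h(X^Ta)$ over unit vectors $a$ is a $1$-Lipschitz function of $X$. By (F5), its mean is at least $2$. So \eqref{eq:onto} follows from (F4).

\emph{Laplace case.} Let $\wexp\ge100n$ and $x=Y$. Let $v_i^\pm\in T$ attain $h(\pm x_i)$. By (F4) and Chebyshev's inequality,
\[
\Prob\big(h(\pm x_i)\le50n\big)\le\frac2{(50n)^2}.
\]
Given $x_i$, the sum $\sum_{j\ne i}|\ip{x_j,v_i^\pm}|$ has mean and variance at most $n$. It therefore exceeds $5n$ with probability at most $1/(16n)$. By a union bound, with probability at least $1/2$,
\[
h(\pm x_i)>\sum_{j\ne i}|\ip{x_j,v_i^\pm}|\qquad\text{for all }i\text{ and both signs}.
\]
Given $a\ne0$, choose $i$ with $|a_i|=\norm{a}_\infty$, and let $\pm$ be the sign of $a_i$. Then $\ip{a,Xv_i^\pm}>0$, which proves \eqref{eq:onto}. \qed

\subsection{Proof of Proposition~\ref{prop:alpha}}

Let $p:=\lceil\exp((B/A)^{2\alpha/(2-\alpha)})\rceil$ and $\eta:=A/\sqrt{\log p}$. Then $\eta\le1$ because $B\ge A^{2/\alpha}$, and $\eta(\log p)^{1/\alpha}\asymp B$. For the skeleton $S$ of Subsection~\ref{sec:thin}, split off the origin first and then pass to singletons as early as possible. This gives $\gamma_\theta(S,\norm{\cdot}_2)\lesssim1+\eta(\log p)^{1/\theta}$ for $\theta\in\{2,\alpha\}$. Since $u^{1/\alpha}\le B$ and $\norm{\cdot}_\infty\le\norm{\cdot}_2$, the first claim follows.

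Now let $Y$ have i.i.d.\ symmetric coordinates of variance $1$ with $\Prob(|Y_j|>s)=\exp(-c_\alpha s^\alpha)$. By \eqref{eq:thin},
\[
w\asymp A,\qquad b:=\E h(Y)\asymp\norm{h(Y)}_{L^2}\asymp B .
\]
Repeat Subsection~\ref{sec:cones} with the parameters $(w+\sqrt u,b)$, which changes $R$ by at most a constant factor. Case~1 is unchanged, and Case~2b does not occur. In Case~2a, we have just verified \eqref{eq:L2}, and \eqref{eq:den} follows from (F1) and Lemma~\ref{lem:chain} applied to $S$. The proof of Corollary~\ref{cor:sharp} is unchanged. \qed

\appendix
\section{Basic Facts Used in the Proofs}\label{app:facts}

The vectors $G$ and $Y$ are those of Subsection~\ref{sec:lower}.
\begin{enumerate}
\item[(F1)] (Bernstein's inequality; \cite{GSS} for $\alpha<1$.) If $Z_j$ are independent and centered with $\norm{Z_j}_{\psi_\alpha}\le1$, then for all coefficient vectors $a$ and all $s\ge0$,
\[
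\Prob\Big(\Big|\sum_ja_jZ_j\Big|>C\sqrt s\,\norm{a}_2+Cs^{1/\alpha}\norm{a}_\infty\Big)\le2\eu^{-s}.
\]
\item[(F2)] (\cite[Thms.~2.4.1 and~10.2.8]{Ta}.) For bounded $T\subset\R^p$,
\[
\gamma_2(T,\norm{\cdot}_2)\lesssim\E\sup_{v\in T}\ip{G,v},\qquad\gamma_1(T,\norm{\cdot}_\infty)\lesssim\E\sup_{v\in T}\ip{Y,v}.
\]
\item[(F3)] (\cite[Cor.~2]{La}.) For i.i.d.\ symmetric $Z_1,\dots,Z_n$ and $s\ge2$, with the supremum over real $j$,
\[
\Big\lVert\sum_iZ_i\Big\rVert_{L^s}\lesssim\sup_{2\le j\le s}\frac sj\Big(\frac ns\Big)^{1/j}\norm{Z_1}_{L^j}.
\]
\item[(F4)] (Gaussian concentration and Poincar\'e inequalities; see \cite{BL} for $Y$.) If $f$ is $1$-Lipschitz, then $\Var f(G)\le1$, $\Var f(Y)\le2$, and $\Prob(f(G)\ge\E f(G)+s)\le\eu^{-s^2/2}$ for $s\ge0$.
\item[(F5)] (Gordon's inequality \cite{Go}.) If $X\in\R^{n\times p}$ has independent standard Gaussian entries and $T\subset\Ball^p$ is compact, then
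\[
\E\min_{\norm{a}_2=1}\max_{v\in T}\ip{a,Xv}\ge\E\max_{v\in T}\ip{G,v}-\sqrt n .
\]
\item[(F6)] (Paley--Zygmund.) If $Z\ge0$, then $\Prob(Z\ge\E Z/2)\ge(\E Z)^2/(4\E Z^2)$. In particular, for isotropic $x$ and unit vectors $v$, we have $\Prob(|\ip{x,v}|\ge1/2)\ge1/(4\E\ip{x,v}^4)$.
\end{enumerate}

\section{Further Remarks on the Main Results}\label{app:remarks}

\paragraph{(1) Recovering \cite[Thm.~2.10]{GK}.}
Let $\alpha=1$, $\sigma=\norm{\xi}_{\psi_1}$, $m=m(K^t)$ and $1\le u\le\sqrt n$. Take a nearly optimal skeleton $S$ for $m$. Its convex hull contains $0$, so its radii are bounded by its diameters. Intersecting partitions gives $\gamma_2(S,\norm{\cdot}_g+\norm{\cdot}_e)\lesssim m$. We may thus take $A\lesssim\sqrt u\,m$ and $B\lesssim um$. By \eqref{eq:order}, Lemma~\ref{lem:mult} applies with $M=0$ and $L=V=C\sigma\sqrt n$. So with probability at least $1-3\eu^{-u}$,
\[
\mathcal E(sv)\ge\frac{\tau^2Q}4s^2-2s\Big(\rho_t+C\frac{u\sigma m}{\sqrt n}\Big)\qquad\text{for all }v\in K^t,\ s>0 .
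\]
If $\tilde u$ denotes the confidence parameter of \cite{GK}, the choice $u=c\min\{\tilde u^2,\sqrt n\}$ gives their theorem. (If this value is less than $1$, their probability bound is void for a suitable constant.) The sign of $\rho_t$ is kept here, and the argument applies equally to $\bigcup_{t>0}K^t$. So negative mismatch and exact recovery are covered too.

\paragraph{(2) Two moments are not enough.}
Let $p=1$, $K=\R$, $x=Y$ and $\xi=\varepsilon f(x)$. Here $\varepsilon$ is an independent random sign, and $f$ is chosen with $\E f(x)^2<\infty$ and $\E[x^2f(x)^2]=\infty$. For fixed $u$, the sequence $\sqrt n\,R(\bxi)$ is bounded in probability. But $\sqrt n(\hat\beta-\bn)=\sqrt n\sum_i\xi_ix_i/\sum_ix_i^2$ is not, since $\xi x$ has infinite variance. Hence Theorem~\ref{thm:upper} fails for $r=2$.

\paragraph{(3) The subset in Theorem~\ref{thm:sharp}(ii) is needed.}
That a width bound need not equal the error of least squares is familiar from the Gaussian sequence model \cite{Ch}. For an example in our setting, let $K=[0,1]\times n^{-1/4}\Ball^n$, $\bn=0$, and $\xi=\pm1$. For $t=cn^{-1/8}$ with $c$ small, we have $w\asymp\wexp\asymp n^{3/8}$ and $R(\bxi)\ge t$. So for large $n$, some convex subset of $K$ has error $\gtrsim n^{-1/8}$ with constant probability.

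Now write $X=(X_1\,|\,X')$, where $X_1$ is the first column. Optimality in the first coordinate shows that every minimizer over $K$ itself satisfies
\[
0\le\hat\beta_1\le\frac{|\ip{X_1,\bxi}|+n^{-1/4}\norm{X'^TX_1}_2}{\norm{X_1}_2^2}.
\]
In every model of $\Mod(\nu)$, we have $\E\ip{X_1,\bxi}^2=n$ and $\E\norm{X'^TX_1}_2^2=n^2$, while $\norm{X_1}_2^2$ has mean $n$ and variance $\lesssim n$. The error over $K$ is therefore $O(n^{-1/4})$ in probability, uniformly over $\Mod(\nu)$.

\end{document}
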